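\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\newcommand{\coh}{{\rm H}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\newcommand{\bB}{\mathbf B}
\def\ot{\otimes}
\def\ep{\varepsilon}
\def\De{\Delta}

\numberwithin{equation}{subsection}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\title[Bialgebra deformations and singularities]
{Bialgebra deformations, pointed Hopf algebras, and singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

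\begin{abstract}
We construct finite dimensional pointed Hopf algebras in odd
characteristic $p$ whose deformation spaces over the Witt vectors have
prescribed singularities. Up to smooth parameters, every singularity of
finite type over $\Z/p^m$ occurs, and so does every complete intersection
singularity over $\Z$ with smooth generic fiber. The Hopf algebras are
Radford biproducts of exterior algebras with group algebras. We prove the
same theorem for modular representations of finite groups, for which
smoothness of the generic fiber is also necessary. It follows that
bialgebra two-cocycles can be obstructed at any order, and that lifting a
Hopf algebra to characteristic zero can require any prescribed
ramification.
\end{abstract}

\maketitle

\section{Introduction}

Gerstenhaber and Schack \cite{GS} showed that the infinitesimal
deformations of a bialgebra are classified by its bialgebra cohomology in
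degree two, and that the obstructions to extending them lie in degree
three. For a semisimple and cosemisimple Hopf algebra these groups vanish,
by a theorem of \c{S}tefan \cite{St}. Etingof and Gelaki \cite{EG} used
this to lift such Hopf algebras from characteristic $p$ to the Witt
vectors. Mastnak and Witherspoon \cite{MW} computed the two-cocycles of
negative degree for the Radford biproducts in the classification of
Andruskiewitsch and Schneider \cite{AS}, and noted that none of them is
obstructed. Later Angiono and Garc\'{\i}a Iglesias \cite{AG} showed that
in characteristic zero all liftings of finite dimensional Nichols algebras
of diagonal type are cocycle deformations.

Here we ask which equations the obstructions can impose. We work over the
Witt vectors of a field of odd characteristic $p$, so that deformations in
characteristic $p$ and lifts to characteristic zero are treated together.
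Reduction modulo primes dividing the order of the group has recently
become a tool in the classification of complex pointed Hopf algebras; see
for example \cite{FK}.

Our main result is Theorem \ref{thm-main}. Take integer polynomials
$f_1,\ldots,f_m$ and a common zero in characteristic $p$. Assume only that
their Jacobian matrix has rank $m$ at the nearby zeros of characteristic
zero, if there are any. Then the singularity $f_1=\cdots=f_m=0$ is, up to
smooth parameters, the space of all bialgebra deformations of a finite
dimensional pointed Hopf algebra. This covers every singularity on which
$p$ is nilpotent, and every complete intersection with smooth generic
fiber. The Hopf algebra may be taken to be the Radford biproduct of an
exterior algebra with a group algebra. For the biproducts we use, and for
complete intersections, the hypothesis is necessary as well (Theorem
\ref{sharp}). Consequences for obstructions and for lifting are in
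Corollary \ref{cor}.

In Theorem \ref{biproduct} we identify the deformations of these
biproducts with those of a representation of a finite group. It remains to
find representations with prescribed deformations. The difficulty is that
representations of finite groups are rigid in characteristic zero, so
their deformations have no parameters there on which equations could be
imposed. In Theorem \ref{versal} we construct representations of a product
of groups $\SL_2(\F_\ell)$ whose deformations are given by matrix
equations that need to hold only modulo $\ell+1$. The required
polynomials can be encoded in these equations. If $\ell+1$ is divisible by
a high power of $p$, the error is then removed by a change of coordinates.

Statements of this kind go back to Mn\"ev \cite{Mn}. Vakil \cite{V}, who
named them Murphy's law, proved them for many moduli spaces in algebraic
geometry, and Kapovich and Millson \cite{KM} treated representations of
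Artin groups. The closest results for representations in mixed
characteristic concern the inverse problem of Bleher, Chinburg and de Smit
\cite{BCS}. Dorobisz \cite{D} and Eardley and Manoharmayum \cite{EM} showed
that every complete Noetherian local ring $R$ with finite residue field is
the universal deformation ring of a representation of $\SL_n(R)$ for
suitable $n$. That group is finite only if $R$ is finite. We allow smooth
parameters, and in return obtain rings of any dimension, and rings of
characteristic zero, from finite groups. Two of our tools are standard and
are proved here in the form we need. These are the von Staudt
constructions underlying Mn\"ev's theorem (see \cite{LV}), and an
approximation lemma in the style of Tougeron and Elkik (see \cite{E}).

We do not treat $p=2$, or singularities that are flat over $\Z$ and are not
complete intersections. Nor do our results decide whether a deformation of
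a finite dimensional Hopf algebra in characteristic zero can be
obstructed.

\section{Definitions and Preliminary Results}

Throughout, $k$ is an algebraically closed field of characteristic $p>2$
and $W$ is its ring of Witt vectors. We write $\CC$ for the category of
commutative Artinian local $W$-algebras with residue field $k$. A bar
denotes reduction to $k$. Tensor products of $R$-modules are taken over
$R$.

\subsection{Deformations and versal rings}\label{defs}
Let $B$ be a finite dimensional bialgebra over $k$, and let $R\in\CC$. A
{\em deformation} of $B$ over $R$ is an $R$-bialgebra $\bB$, free as an
$R$-module, together with a bialgebra isomorphism $\bB\ot_Rk\simeq B$. Both
the multiplication and the comultiplication may vary. Isomorphisms of
deformations are required to induce the identity on $B$, and $\Def_B(R)$
denotes the set of isomorphism classes. The tangent space
$\Def_B(k[t]/(t^2))$ is the truncated bialgebra cohomology
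$\widehat{\coh}^2_b(B)$ \cite{GS}.

If $G$ is a finite group and $V$ is a finite dimensional $kG$-module, we
define $\Def_V(R)$ in the same way, using $RG$-modules that are free over
$R$.

A morphism $\Phi\to\Psi$ of functors from $\CC$ to sets is {\em smooth} if
$$
\Phi(R')\longrightarrow \Phi(R)\times_{\Psi(R)}\Psi(R')
$$
is surjective for every surjection $R'\to R$ in $\CC$. Let $D$ be a
complete Noetherian local $W$-algebra with residue field $k$, and let
$h_D(R)$ be the set of local $W$-algebra maps $D\to R$. We call $D$ a {\em
versal ring} for $\Psi$ if there is a smooth morphism $h_D\to\Psi$.

For example, the complete local ring at $B$ of the $W$-scheme of bialgebra
structures on $W^{\dim B}$ is versal for $\Def_B$, because bases lift along
surjections. Likewise the complete local ring at $V$ of the $W$-scheme
$\Hom(G,\GL_{\dim V})$ is versal for $\Def_V$. Each of these functors has a
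hull, and its versal rings are the power series rings over the hull
\cite[\S2]{Sch}. Thus any two versal rings $D,D'$ are {\em stably
isomorphic}, that is
$$
D[[z_1,\ldots,z_r]]\simeq D'[[z_1,\ldots,z_s]]
$$
as $W$-algebras for some $r,s$.

\subsection{Complexes of free modules}
The following standard fact will be used for both bialgebras and groups.

\begin{lemma}\label{free}
Let $R\in\CC$ and let $C'\stackrel{d'}{\to}C\stackrel{d}{\to}C''$ be a
complex of finite free $R$-modules whose reduction to $k$ is exact at $C$.
Then the complex is exact at $C$, and $\ker d'$ is a free direct summand of
$C'$ whose formation commutes with base change.
\end{lemma}

\begin{proof}
Lift a basis of the image of $\bar d'$ to elements of $d'(C')$. They span a
free direct summand $L$ of $C$. The map $C/L\to C''$ induced by $d$ is
injective after reduction, and hence is split injective. So
$\ker d=L=d'(C')$. Thus $d'$ is a split surjection onto $L$ followed by a
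split injection, which gives the statement about $\ker d'$.
\end{proof}

\subsection{Perturbing equations by a power of $p$}
Let $f=(f_1,\ldots,f_m)$ be a column of polynomials in $\Z[t_1,\ldots,t_d]$,
and let $\xi\in k^d$ be a common zero. Choose a lift $\tilde\xi\in W^d$,
write $W[[t-\tilde\xi]]$ for the power series ring in the
$t_\nu-\tilde\xi_\nu$, and put
$$
A(f,\xi)=W[[t-\tilde\xi]]/(f_1,\ldots,f_m).
$$
Let $J=(\partial f_a/\partial t_\nu)$ be the Jacobian matrix, of size
$m\times d$.

\begin{defn}\label{gt}
The system $f$ is {\em generically transversal} at $\xi$, with exponent
$h$, if $p^h$ lies in the ideal of $A(f,\xi)$ generated by the $m\times m$
minors of $J$. If $m>d$, this ideal is understood to be zero.
\end{defn}

The condition is automatic if $p^h=0$ in $A(f,\xi)$. It also holds, for
some $h$, if $f$ defines a smooth scheme of pure dimension $d-m$ over
$\mathbb Q$.

\begin{lemma}\label{perturb}
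Let $f$ be generically transversal at $\xi$ with exponent $h$. Let
$S=W[[t-\tilde\xi,z]]$, where $z$ is a finite set of further variables. If
$F\in S^m$ and $F\equiv f \pmod{p^{2h+1}}$, then
$S/(F)\simeq A(f,\xi)[[z]]$.
\end{lemma}

\begin{proof}
Write $F=f+p^{2h+1}g$. By hypothesis $p^h=\delta+\lambda_0f$, where
$\lambda_0$ is a row vector over $S$ and $\delta$ is in the ideal generated
by the minors. Hence
$$
p^h(1+p^{h+1}\lambda_0g)=\delta+\lambda_0F .
$$
Dividing by the unit in parentheses, we find a row vector $\lambda$ such
that $p^h-\lambda F$ is in the ideal of minors. By Cramer's rule there is a
$d\times m$ matrix $Q$ over $S$ with $JQ=(p^h-\lambda F)\,{\rm Id}_m$.

For $v\in S^m$, Taylor expansion gives
$$
f(t+p^{h+1}Qv)=f+p^{2h+1}\bigl(v+p\,\rho(v)\bigr)-p^{h+1}v\lambda F,
$$
where $\rho$ is a polynomial map with coefficients in $S$. The map
$v\mapsto g-p\rho(v)$ is a $p$-adic contraction of $S^m$. Let $v$ be its
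fixed point, and let $\theta$ be the continuous $W$-algebra endomorphism of
$S$ given by $t\mapsto t+p^{h+1}Qv$, $z\mapsto z$. It is the identity modulo
$p$, so it is an automorphism, and
$$
\theta(f)=({\rm Id}_m-p^{h+1}v\lambda)F .
$$
The matrix on the right is invertible. Therefore $\theta$ carries the ideal
$(f)$ onto $(F)$.
\end{proof}

\section{Deformations of some Radford biproducts}

In this section we attach a pointed Hopf algebra to a representation of a
finite group, in such a way that the two have the same deformations.

\subsection{The Hopf algebras $B(V)$}
Let $G$ be a finite group and let $\Gamma=G\times\langle s\rangle$, where
$s$ has order $8$. Put $g=s^2$, and fix a primitive fourth root of unity
$\zeta\in W$. Let $R$ be a commutative $W$-algebra and $M$ an $RG$-module
that is finite and free over $R$. Let $s$ act on $M$ by $\zeta$, so that $g$
acts by $-1$. The Radford biproduct \cite{Ra}
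$$
B(M)=\Lambda(M)\# R\Gamma
$$
is generated by $R\Gamma$ and $M$, with relations and comultiplication
$$
\gamma v\gamma^{-1}=\gamma\cdot v,\qquad v^2=0,\qquad
\De(\gamma)=\gamma\ot\gamma,\qquad \De(v)=v\ot1+g\ot v
$$
for $\gamma\in\Gamma$ and $v\in M$. If $V$ is a $kG$-module, then $B(V)$ is a
coradically graded pointed Hopf algebra of dimension $2^{3+\dim V}|G|$, and
$\Lambda(V)$ is the Nichols algebra of $V$. These Hopf algebras are variants
of the modified supergroup algebras of \cite{AEG}. The conditions
$g^2\neq1$ and $\zeta^2\neq1$ will exclude, respectively, deformations of
the coalgebra and of the relations $v^2=0$.

Let $C$ be a coalgebra with grouplike elements $\alpha,\beta$. The cobar
complex $C^\bullet(\alpha,\beta)$ has $C^{\ot q}$ in degree $q\geq0$, and
differential
$$
d(c)=\alpha\ot c+\sum_{i=1}^q(-1)^i\De_i(c)+(-1)^{q+1}c\ot\beta,
$$
where $\De_i$ is $\De$ applied to the $i$th factor. Its one-cocycles are the
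skew primitive elements
$$
P_{\alpha,\beta}(C)=\{c\in C\mid \De c=\alpha\ot c+c\ot\beta\},
$$
and its one-coboundaries are the multiples of $\alpha-\beta$.

\begin{lemma}\label{cobar}
Let $B=B(V)$ and $\alpha,\beta\in\Gamma$. Then
$\coh^q(B^\bullet(\alpha,\beta))=0$ unless $\alpha=g^q\beta$. Moreover
$P_{g,1}(B)=V\oplus k(1-g)$.
\end{lemma}

\begin{proof}
The complex computes $\Ext$ between the one-dimensional $B$-comodules given
by $\alpha$ and $\beta$. Comodules over $B$ are the same as $\Gamma$-graded
modules over the exterior algebra $\Lambda(V^*)$, where $V$ is homogeneous
of degree $g$. By the Koszul resolution, $\Ext^q_{\Lambda(V^*)}(k,k)$ is the
symmetric power $S^q(V)$, which is homogeneous of degree $g^q$. So the
cohomology in degree $q$ is $S^q(V)$ if $\alpha=g^q\beta$, and is zero
otherwise. The last statement is the case $q=1$.
\end{proof}

\subsection{All bialgebra deformations of $B(V)$}

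\begin{thm}\label{biproduct}
The assignment $M\mapsto B(M)$ is an isomorphism of functors
$\Def_V\to\Def_{B(V)}$.
\end{thm}

\begin{proof}
Put $B=B(V)$, and let $\bB$ be a deformation of $B$ over $R\in\CC$.

\noindent\textbf{Step 1.} We show that each $\gamma\in\Gamma$ has a unique
grouplike lift in $\bB$. Use induction on the length of $R$. Let
$\mathfrak a\subset R$ be an ideal isomorphic to $k$, and let
$\tilde\gamma\in\bB$ lift $\gamma$ and be grouplike modulo $\mathfrak a$.
Then
$$
z=\De\tilde\gamma-\tilde\gamma\ot\tilde\gamma\ \in\
\mathfrak a(\bB\ot\bB)\simeq B\ot B
$$
is a two-cocycle of $B^\bullet(\gamma,\gamma)$, by coassociativity. Adding
$c\in\mathfrak a\bB\simeq B$ to $\tilde\gamma$ replaces $z$ by $z-dc$. Since
$g\neq1$ and $g^2\neq1$, Lemma \ref{cobar} shows that
$B^\bullet(\gamma,\gamma)$ has no cohomology in degrees one and two. Its
one-coboundaries are zero. So there is exactly one $c$ with $dc=z$. The
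counit of the corrected element is an idempotent unit, and hence is $1$.

By uniqueness, these lifts multiply as in $\Gamma$. We identify $\Gamma$ with
the group they form.

\noindent\textbf{Step 2.} We recover a deformation of $V$. The complex
$B^\bullet(g,1)$ is exact in degree two, as $g\neq g^2$. By Lemma
\ref{free}, $P_{g,1}(\bB)$ is a free direct summand of $\bB$ with reduction
$V\oplus k(1-g)$. Since $g$ is central in $\Gamma$, this summand is stable
under conjugation by $\Gamma$. Let $M$ be its $\zeta$-eigenspace for
conjugation by $s$. As $8$ is invertible in $R$, this is a direct summand
with reduction $V$, and it is stable under $G$. Thus $M$ is a deformation of
$V$.

\noindent\textbf{Step 3.} Let $v\in M$. Then $gv=-vg$, and so
$v^2\in P_{g^2,1}(\bB)$. The complex $B^\bullet(g^2,1)$ is exact in degree
one, so Lemma \ref{free} gives $P_{g^2,1}(\bB)=R(1-g^2)$. Hence $v^2$
commutes with $s$. On the other hand $sv^2s^{-1}=\zeta^2v^2=-v^2$. Since $p$
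is odd, $v^2=0$. We obtain a bialgebra map $B(M)\to\bB$ that reduces to the
identity of $B$. Both sides are free over $R$, so it is an isomorphism.

This proves surjectivity. An isomorphism of deformations of $B$ respects the
lifts of Step 1, and therefore induces an isomorphism of the modules of
Step 2. When $\bB=B(M)$, Step 2 returns $M$. This proves injectivity.
\end{proof}

\begin{remark}{\em
In particular $\widehat{\coh}^2_b(B(V))\simeq\Ext^1_{kG}(V,V)$. Every
bialgebra deformation of $B(V)$ is a Hopf algebra, and is isomorphic to one
in which only the multiplication is deformed. These deformations preserve
the grading, whereas those computed in \cite{MW} have negative degree.}
\end{remark}

\section{Representations attached to graphs}\label{graphs}

In this section $\ell$ is a prime such that $p$ divides
$$
n:=\ell+1 .
$$
We construct representations whose versal rings are given by explicit
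quadratic equations.

\subsection{A permutation module}
Let $P=\SL_2(\F_\ell)$, and let $X$ be the permutation $WP$-module on the $n$
points of $\PP^1(\F_\ell)$. Let $\ep\colon X\to W$ be the sum of the
coefficients, let $I=\ker\ep$, and let $\sigma\in X$ be the sum of all the
points. Then $\sigma$ is invariant and $\ep(\sigma)=n$.

\begin{lemma}\label{sl2}
We have $\Ext^1_{kP}(L,L')=0$ for $L\in\{k,\bar I\}$ and
$L'\in\{k,\bar X\}$. The space $\Hom_{kP}(L,L')$ is zero for
$(L,L')=(\bar I,k)$, and is one-dimensional in the other three cases.
\end{lemma}

\begin{proof}
The stabilizer of a point has order $\ell(\ell-1)$, which is prime to $p$. So
$\bar X$ is a projective and injective $kP$-module. The action is doubly
transitive, so $\Hom_{kP}(\bar X,\bar X)$ has dimension two, while
$\Hom_{kP}(k,\bar X)$ and $\Hom_{kP}(\bar X,k)$ have dimension one. Applying
$\Hom_{kP}(-,\bar X)$ to
$$
0\to\bar I\to\bar X\to k\to0
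$$
gives the statements for $L'=\bar X$. Applying $\Hom_{kP}(-,k)$ gives
$$
\Hom_{kP}(\bar I,k)\simeq\coh^1(P,k),\qquad
\Ext^1_{kP}(\bar I,k)\simeq\coh^2(P,k).
$$
It remains to see that these two groups vanish. A Sylow $p$-subgroup $C$ of
$P$ lies in a nonsplit torus. It is therefore cyclic, and is inverted by an
element of $P$. Restriction embeds $\coh^q(P,k)$ in the part of
$\coh^q(C,k)$ fixed by inversion. For $q=1,2$, inversion acts on
$\coh^q(C,k)$ by $-1$.
\end{proof}

\subsection{The family of modules}\label{family}
Fix a finite graph with vertex set $\mathcal V$ and edge set $\mathcal E$.
Multiple edges are allowed, but loops are not. Let $G=P^{\mathcal V}$. Write
$X_i$, $I_i$, $\ep_i$, $\sigma_i$ for the objects above, with $G$ acting
through its $i$th factor.

Fix nonnegative integers $d_0$, $d_i$ ($i\in\mathcal V$) and $d_e$
($e\in\mathcal E$). For a commutative $W$-algebra $R$, let $U_0$, $U_i$,
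$U_e$ be the free modules $R^{d_0}$, $R^{d_i}$, $R^{d_e}$, with trivial
action of $G$. We keep the names $X_i$, $I_i$ after extending scalars to $R$.

Let $Y$ be the affine $W$-scheme whose $R$-points are the systems
$y=(a,b,c)$ of linear maps
$$
a_i\colon U_0\to U_i,\qquad b_{ei}\colon U_i\to U_e,\qquad
c_{ei}\colon U_0\to U_e,
$$
the last two given for each edge $e$ and each endpoint $i$ of $e$, such that
\begin{equation}\label{Y}
b_{ei}a_i+n\,c_{ei}=b_{ej}a_j+n\,c_{ej}
\end{equation}
for each edge $e$ with endpoints $i,j$.

For $y\in Y(R)$, let $M(y)$ be the set of tuples
$(u,(\phi_i)_{i\in\mathcal V},(\psi_e)_{e\in\mathcal E})$, where
$$
u\in U_0,\qquad\phi_i\in U_i\ot X_i,\qquad\psi_e\in U_e\ot X_i\ot X_j
$$
and $i,j$ are the endpoints of $e$, that satisfy
\begin{equation}\label{M}
\ep_i(\phi_i)=a_iu,\qquad\quad
\ep_j(\psi_e)=b_{ei}\phi_i+(c_{ei}u)\ot\sigma_i .
\end{equation}
Each map here acts on the appropriate tensor factor. The second equation is
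an equation in $U_e\ot X_i$, and is imposed for both orderings of the
endpoints of $e$. The equations are $G$-equivariant, so $M(y)$ is an
$RG$-module.

\begin{lemma}\label{filtration}
The module $M(y)$ has a filtration with successive quotients
$$
U_0,\qquad\bigoplus_{i\in\mathcal V}U_i\ot I_i,\qquad
\bigoplus_{e\in\mathcal E}U_e\ot I_i\ot I_j .
$$
It is free over $R$, and its formation commutes with base change.
\end{lemma}

\begin{proof}
The sequence $0\to I_i\to X_i\to R\to0$ is exact and split over $R$. Taking a
tensor product, we see that the same holds for
$$
0\to I_i\ot I_j\to X_i\ot X_j
\xrightarrow{(\ep_j,\,\ep_i)}X_i\oplus X_j
\xrightarrow{\ep_i-\ep_j}R\to0 .
$$
For any $u$, the first equation of (\ref{M}) has a solution $\phi_i$, unique
up to $U_i\ot I_i$. Given $u$ and any such $\phi_i$, the two prescribed
values of $\ep_j(\psi_e)$ and $\ep_i(\psi_e)$ have augmentations
$$
(b_{ei}a_i+nc_{ei})u\qquad\mbox{and}\qquad(b_{ej}a_j+nc_{ej})u .
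$$
These agree by (\ref{Y}). So there is a solution $\psi_e$, unique up to
$U_e\ot I_i\ot I_j$. Hence the submodule where $u=0$, and the submodule where
$u$ and all $\phi_i$ are zero, give the filtration. Freeness follows. The
base change map is an isomorphism because it is one on each quotient.
\end{proof}

\subsection{Versality}

\begin{thm}\label{versal}
Let $\bar y\in Y(k)$ and $V=M(\bar y)$. The complete local ring $D$ of $Y$ at
$\bar y$ is a versal ring for $\Def_V$.
\end{thm}

\begin{proof}
By Lemma \ref{filtration}, $y\mapsto M(y)$ defines a morphism
$h_D\to\Def_V$. We show that it is smooth. Regard $u$, $\phi_i$, $\psi_e$ as
the coordinate projections, which are $G$-linear maps defined on $M(y)$.

\noindent\textbf{Step 1.} Let $L$ be one of the modules $k$, $\bar X_i$,
$\bar X_i\ot\bar X_j$ with $i\neq j$. By Lemma \ref{sl2} and the K\"unneth
formula, $\Ext^1_{kG}(-,L)$ vanishes on each quotient in Lemma
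\ref{filtration}. Therefore
\begin{equation}\label{ext}
\Ext^1_{kG}(V,L)=0 .
\end{equation}
In the same way,
$$
\dim\Hom_{kG}(V,k)\leq d_0,\qquad\dim\Hom_{kG}(V,\bar X_i)\leq d_0+d_i .
$$
The map $u$ is surjective, so its $d_0$ components form a basis of
$\Hom_{kG}(V,k)$. The map $\phi_i$ sends $\ker u$ onto $U_i\ot\bar I_i$. So
the $d_i$ components of $\phi_i$ and the $d_0$ components of $u\ot\sigma_i$
are linearly independent, and form a basis of $\Hom_{kG}(V,\bar X_i)$.

\noindent\textbf{Step 2.} Let $M$ be any deformation of $V$ over $R\in\CC$,
and let $L$ be one of the $RG$-modules $R$, $X_i$, $X_i\ot X_j$. The standard
cochain complex of $G$ with coefficients in $\Hom_R(M,L)$ consists of finite
free $R$-modules. By (\ref{ext}) its reduction is exact in degree one. Lemma
\ref{free} shows that $\Hom_{RG}(M,L)$ is free over $R$ and commutes with
base change. In particular, $G$-linear maps to $L$ lift along surjections in
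$\CC$, and any lift of a basis of $\Hom_{kG}(V,\bar L)$ is a basis of
$\Hom_{RG}(M,L)$.

\noindent\textbf{Step 3.} Let $R'\to R$ be a surjection in $\CC$. Suppose we
are given $y\in h_D(R)$, a deformation $M'$ of $V$ over $R'$, and an
isomorphism of deformations $M'\ot_{R'}R\simeq M(y)$. By Step 2, the
projections of $M(y)$ lift to $R'G$-linear maps
$$
u'\colon M'\to U_0,\qquad\phi_i'\colon M'\to U_i\ot X_i,\qquad
\psi'_e\colon M'\to U_e\ot X_i\ot X_j,
$$
where the targets are now taken over $R'$. By Steps 1 and 2, the components
of $u'$ form a basis of $\Hom_{R'G}(M',R')$, and the components of $\phi_i'$
and $u'\ot\sigma_i$ form a basis of $\Hom_{R'G}(M',X_i)$. Hence there are
unique matrices $a'_i$, $b'_{ei}$, $c'_{ei}$ over $R'$ with
$$
\ep_i\phi'_i=a'_iu',\qquad\quad
\ep_j\psi'_e=b'_{ei}\phi'_i+(c'_{ei}u')\ot\sigma_i .
$$
By the corresponding uniqueness over $R$, they lift the matrices of $y$.
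Applying $\ep_i$ to the second equation gives
$$
\ep_i\ep_j\psi'_e=(b'_{ei}a'_i+nc'_{ei})u' .
$$
The left side is symmetric in $i$ and $j$, and $u'$ is surjective. So
$y'=(a',b',c')$ satisfies (\ref{Y}), and is an element of $h_D(R')$ lifting
$y$.

Finally, $(u',\phi',\psi')$ is an $R'G$-linear map $M'\to M(y')$ that lifts
the given isomorphism. Both modules are free over $R'$, so it is an
isomorphism of deformations.
\end{proof}

\section{Configurations of points and lines}

We now encode polynomial equations by incidences in the projective plane,
following von Staudt and Mn\"ev \cite{LV,Mn}. To apply Lemma \ref{perturb}
later, we must keep track of the individual equations and not only of the
scheme they define.

\subsection{Incidence equations}
Consider a finite bipartite graph with vertex set
$\mathcal V=\mathcal P\sqcup\mathcal L$. A {\em configuration} assigns a point
of $\PP^2(k)$ to each $i\in\mathcal P$ and a line to each $j\in\mathcal L$, so
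that the point lies on the line whenever $i$ and $j$ are joined by an edge.
Different vertices may be assigned the same point or line.

Given a configuration, let $T$ be the complete local ring of the $W$-scheme
$(\PP^2)^{\mathcal P}\times(\PP^{2*})^{\mathcal L}$ at the corresponding
point. Represent the universal points and lines by unimodular vectors $v_i$
and covectors $l_j$ over $T$. For an edge $e$ with endpoints $i\in\mathcal P$
and $j\in\mathcal L$, put $\iota_e=l_j(v_i)\in T$. This element is well
defined up to a unit.

\begin{prop}\label{staudt}
Let $f_1,\ldots,f_m\in\Z[t_1,\ldots,t_d]$ have the common zero $\xi\in k^d$.
There are a bipartite graph with edge set
$\mathcal E=\mathcal E'\sqcup\{e_1,\ldots,e_m\}$ and a configuration for which
$T$ is a power series ring
$$
T=W[[\,t-\tilde\xi,\ z_1,\ldots,z_8,\ (\iota_e)_{e\in\mathcal E'}\,]],
$$
and $\iota_{e_a}$ is congruent to a unit multiple of $f_a(t)$ modulo the ideal
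$(\iota_e\mid e\in\mathcal E')$, for $1\leq a\leq m$.
\end{prop}

\begin{proof}
We add vertices one at a time. Begin with four points in general position and
no edges. Their ring is $W[[z_1,\ldots,z_8]]$. Over this ring there is a
unique system of projective coordinates in which they are
$$
(0:0:1),\quad(1:0:0),\quad(0:1:0),\quad(1:1:1).
$$
We use these coordinates from now on, and write $(x,y)$ for $(x:y:1)$.

We allow two operations. A {\em join} adds a line, with two edges to earlier
points that are distinct over $k$. A {\em meet} adds a point, with two edges
to earlier lines that are distinct over $k$. In either case the two new
incidence conditions are transversal in the new factor $\PP^{2*}$ or $\PP^2$.
So the new ring is the power series ring over the old one in the two new
elements $\iota_e$. These edges are put in $\mathcal E'$. Modulo the
$\iota_e$ with $e\in\mathcal E'$, the new line or point is the actual join or
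meet. We name each vertex by its value modulo these elements.

By joins and meets of the four points we obtain the axis $y=0$, the diagonal
$y=x$, the line $x=1$, the line at infinity, and the points $(1,0)$ and
$(1:1:0)$.

Next, for each $\nu$, add a point that is $(\xi_\nu,0)$ over $k$, with a
single edge $e\in\mathcal E'$ joining it to the axis. Let $(t_\nu,y_\nu)$ be
its universal coordinates. Modulo the maximal ideal of the old ring,
$\iota_e$ is a unit multiple of $y_\nu$. So the new ring is the power series
ring over the old one in $t_\nu-\tilde\xi_\nu$ and $\iota_e$.

Call $q\in\Z[t]$ {\em constructible} if the point $(q,0)$ can be reached by
further joins and meets. Thus $0$, $1$ and the $t_\nu$ are constructible. In
the list
$$
(q,0),\qquad x=q,\qquad(q,q),\qquad y=q
$$
we can pass from any entry to either neighbor, by joining with $(0:1:0)$ or
$(1:0:0)$, or by meeting with the axis or the diagonal. If $q$ and $q'$ are
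constructible, we can therefore reach the point $(q,q')$. Conversely, if we
can reach $(q,q')$, then $q'$ is constructible.

Let $q,q'$ be constructible. The join of $(0,q)$ and $(1:1:0)$ is the line
$y=x+q$, and it meets $x=q'$ in $(q',q+q')$. The join of $(0,0)$ and $(1,q)$
is the line $y=qx$, and it meets $x=q'$ in $(q',qq')$. In all these
operations the two points or lines used are distinct over $k$, whatever the
values of $q(\xi)$ and $q'(\xi)$. Hence every polynomial with nonnegative
integer coefficients is constructible.

Write $f_a=f_a^+-f_a^-$, where $f_a^\pm$ have nonnegative coefficients.
Construct the point $(f_a^+,0)$ and the line $x=f_a^-$, and join them by an
edge $e_a$. This incidence holds over $k$ because $f_a(\xi)=0$. Modulo the
$\iota_e$ with $e\in\mathcal E'$, the element $\iota_{e_a}$ is a unit multiple
of $f_a^+-f_a^-$.
\end{proof}

\section{Applications to pointed Hopf algebras}

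\subsection{Hopf algebras with prescribed versal rings}
We combine the preceding sections to obtain the main theorem.

\begin{thm}\label{thm-main}
Let $f_1,\ldots,f_m\in\Z[t_1,\ldots,t_d]$ be generically transversal at a
common zero $\xi\in k^d$. Then there are a finite group $G$, a finite
dimensional $kG$-module $V$ and an integer $r$ such that
$$
A(f,\xi)[[z_1,\ldots,z_r]]
$$
is a versal ring both for the deformations of $V$ and for the bialgebra
deformations of the finite dimensional pointed Hopf algebra $B(V)$.
\end{thm}

\begin{proof}
Let $h$ be an exponent as in Definition \ref{gt}. By Dirichlet's theorem
there is a prime $\ell$ such that $p^{2h+1}$ divides $n=\ell+1$. Take the
graph and the configuration of Proposition \ref{staudt}, and apply Section
\ref{family} with
$$
d_0=3,\qquad d_i=2\ \ (i\in\mathcal P),\qquad d_j=1\ \ (j\in\mathcal L),
\qquad d_e=1\ \ (e\in\mathcal E).
$$
In what follows, the endpoints of an edge $e$ are called $i\in\mathcal P$ and
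$j\in\mathcal L$.

Define $\bar y\in Y(k)$ as follows. Let $\bar a_i\colon k^3\to k^2$ and
$\bar a_j\colon k^3\to k$ be surjections whose kernels are the points and
lines of the configuration. Put $\bar c=0$ and $\bar b_{ej}=1$. Since
$\ker\bar a_i\subset\ker\bar a_j$, there is a unique $\bar b_{ei}$ with
$\bar b_{ei}\bar a_i=\bar a_j$. Let $V=M(\bar y)$. By Theorems \ref{versal}
and \ref{biproduct}, the complete local ring $D$ of $Y$ at $\bar y$ is versal
for $\Def_V$ and for $\Def_{B(V)}$. It remains to compute $D$.

Let $S$ be the complete local ring, at $\bar y$, of the affine space over $W$
whose coordinates are the entries of all the matrices except the $b_{ei}$
with $i\in\mathcal P$. Taking kernels of the $a_i$ and $a_j$ is a smooth map
to $(\PP^2)^{\mathcal P}\times(\PP^{2*})^{\mathcal L}$ near this point. So
$S$ is a power series ring over $T$. In $S^3$, the vector $v_i$ generates
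$\ker a_i$, and $a_j$ is a unit multiple of $l_j$.

Complete $v_i$ to a basis $v_i,w_i,w_i'$ of $S^3$, and evaluate (\ref{Y}) on
this basis. Since $a_iw_i$ and $a_iw'_i$ form a basis of $S^2$, the equations
for $w_i$ and $w_i'$ express $b_{ei}$ uniquely in terms of the other
coordinates. The equation for $v_i$ does not involve $b_{ei}$. It reads
$$
b_{ej}\,a_j(v_i)+n\,(c_{ej}-c_{ei})(v_i)=0,
$$
where $b_{ej}$ is a unit. After multiplying by units we obtain
$$
D=S/(E_e\mid e\in\mathcal E),\qquad E_e\equiv\iota_e\pmod n .
$$

By Proposition \ref{staudt}, $S$ is the power series ring over $W$ in
$t-\tilde\xi$, the $\iota_e$ with $e\in\mathcal E'$, and some further
variables $z=(z_1,\ldots,z_r)$. Since $p$ divides $n$, we may replace the
variables $\iota_e$ by the $E_e$. Thus
$$
S':=S/(E_e\mid e\in\mathcal E')=W[[t-\tilde\xi,z]] .
$$
The $\iota_e$ with $e\in\mathcal E'$ vanish in $S'/nS'$. So by Proposition
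\ref{staudt} again, the image of $E_{e_a}$ in $S'$ is a unit multiple of an
element $F_a$ with $F_a\equiv f_a\pmod n$. Now Lemma \ref{perturb} gives
$$
D=S'/(F_1,\ldots,F_m)\simeq A(f,\xi)[[z]]. \qedhere
$$
\end{proof}

\subsection{The condition on the generic fiber}
Maschke's theorem restricts the versal rings of the Hopf algebras $B(V)$. For
complete intersections it is the only restriction. We count the zero ring as
regular.

\begin{thm}\label{sharp}
Suppose that $A=A(f,\xi)$ has dimension $d+1-m$. The following are
equivalent.
\begin{itemize}
\item[(i)] The ring $A[1/p]$ is regular.
\item[(ii)] The ring $A$ is stably isomorphic to a versal ring of a finite
dimensional representation of a finite group over $k$.
\item[(iii)] The ring $A$ is stably isomorphic to a versal ring of one of the
Hopf algebras $B(V)$.
\end{itemize}
\end{thm}

\begin{proof}
Conditions (ii) and (iii) are equivalent by Theorem \ref{biproduct}.

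Assume (i). Let $A_0$ be the local ring of $W[t]/(f)$ at $\xi$, so that $A$
is its completion. By faithful flatness, $A_0[1/p]$ is regular. The field
$W[1/p]$ has characteristic zero, so the scheme defined by $f$ over this
field is smooth at each prime of $A_0[1/p]$. It has codimension $m$ there,
since the hypothesis on the dimension makes $f$ a regular sequence at $\xi$.
By the Jacobian criterion, the $m\times m$ minors of $J$ generate the unit
ideal of $A_0[1/p]$. So $f$ is generically transversal at $\xi$, and Theorem
\ref{thm-main} gives (ii).

Assume (ii), for a $kG$-module $V$. The scheme $\Hom(G,\GL_{\dim V})$ is
smooth over $W[1/p]$, because $\coh^2(G,-)$ vanishes in characteristic zero.
Its local ring $O$ at $V$ is excellent, so $O\to\widehat O[[z]]$ is a regular
homomorphism for any finite set of variables $z$. Hence
$\widehat O[[z]][1/p]$ is regular. By Section \ref{defs},
$A[[z']]\simeq\widehat O[[z]]$ for suitable $z$ and $z'$. Regularity descends
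along the faithfully flat map $A[1/p]\to A[[z']][1/p]$, which gives (i).
\end{proof}

\subsection{Obstructions and lifts to characteristic zero}
We end with some particular cases. In (iii) and (iv), a lift to a ring $O$
means a bialgebra that is free over $O$ and reduces to the given one.

\begin{cor}\label{cor}
In each of the following cases there is a finite dimensional pointed Hopf
algebra $B$ over $k$ with the stated property.
\begin{itemize}
\item[(i)] Given a scheme $Z$ of finite type over $\Z/p^m$ and a point of
$Z(k)$, the complete local ring of $Z\ot_\Z W$ at that point is stably
isomorphic to the complete local ring at $B$ of the $W$-scheme of bialgebra
structures.
\item[(ii)] Given $q\geq2$, some class in $\widehat{\coh}^2_b(B)$ is the
infinitesimal of a deformation over $k[t]/(t^q)$, but of no deformation over
$k[t]/(t^{q+1})$.
\item[(iii)] Given $m\geq1$, the Hopf algebra $B$ lifts to $W/p^m$ but not to
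$W/p^{m+1}$.
\item[(iv)] Given $f\in\Z[t]$ that is Eisenstein at $p$, the Hopf algebra $B$
lifts to the ring of integers $O$ of a finite extension of $W[1/p]$ if and
only if $f$ has a root in $O$.
\end{itemize}
\end{cor}

\begin{proof}
For (i), present an affine neighborhood of the point by integer polynomials,
one of which is $p^m$. This system is generically transversal. Apply Theorem
\ref{thm-main} and Section \ref{defs}.

For (ii), apply the theorem to the polynomials $p$ and $x^q$ in one variable
$x$. We obtain the versal ring $D=k[[x,z]]/(x^q)$. The map $x\mapsto t$,
$z\mapsto0$ gives a deformation over $k[t]/(t^q)$. Suppose its infinitesimal
came from a deformation over $k[t]/(t^{q+1})$. By smoothness there would be a
map $D\to k[t]/(t^{q+1})$ sending $x$ to an element congruent to $t$ modulo
$t^2$. The $q$th power of such an element is not zero, a contradiction.

For (iii), apply the theorem to the constant polynomial $p^m$. A deformation
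over $R\in\CC$ exists if and only if the versal ring $(W/p^m)[[z]]$ maps to
$R$, that is, if and only if $p^mR=0$.

For (iv), the polynomial $f$ is separable over $\mathbb Q$, so it is
generically transversal at $\xi=0$. The ring $D$ in the proof of Theorem
\ref{thm-main} is then $W[[t,z]]/(f)$. All roots of $f$ in $O$ lie in the
maximal ideal, so there is a local $W$-algebra map $D\to O$ if and only if $f$
has a root in $O$. Such a map is a point $y\in Y(O)$, and $B(M(y))$ is a lift
of $B$. Conversely, a lift to $O$ gives compatible deformations over the
Artinian quotients of $O$. By smoothness these come from compatible maps out
of $D$, whose limit is a local map $D\to O$.
\end{proof}

\end{document}
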